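\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hQ}{\widehat{\mathbb{Q}}}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PMap}{\operatorname{PMap}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title{Big mapping class groups and classification up to conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

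\begin{abstract}
We determine how hard it is to classify the mapping classes of an infinite-type surface up to conjugacy. For every such surface the conjugacy relation is Borel complete, which is the largest complexity it could have. In particular, it is not Borel.

We then consider filling mapping classes, an analog of pseudo-Anosov classes. Their conjugacy relation is always essentially countable, and on the flute surface it is universal among essentially countable relations.

Both lower bounds come from lifting one mapping class of a finite-type surface to a planar cover and forgetting a variable set of punctures.
\end{abstract}

\maketitle

\section{Introduction and main results}

Unless we say otherwise, a surface is a connected, orientable, second-countable $2$-manifold without boundary. It is of \emph{infinite type} when its fundamental group is not finitely generated. We write $\Map(S)$ for the group of isotopy classes of orientation-preserving homeomorphisms of $S$. Allowing orientation-reversing maps gives the extended group $\Map^\pm(S)$, and requiring every end to be fixed gives the pure group $\PMap(S)<\Map(S)$. For $S$ of infinite type these are uncountable Polish groups, known as \emph{big} mapping class groups; see \cite{AV} for a survey.

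\subsection{Classifying mapping classes}
On a finite-type surface, the Nielsen--Thurston theorem \cite{Thu} cuts a mapping class into periodic and pseudo-Anosov pieces, and conjugacy of mapping classes is decidable \cite{Hem}. Finding a classification in infinite type is one of the central problems about big mapping class groups. There are structure theorems for endperiodic maps, due to Handel--Miller and Cantwell--Conlon--Fenley \cite{CCF}, and for well-tempered maps, due to Bestvina--Fanoni--Tao \cite{BFT}. Basmajian--Chandran \cite{BC} sort all mapping classes into three types according to their action on spaces of hyperbolic structures. We consider the problem in its strongest form.

\begin{qu}\label{qu:main}
Can the mapping classes of an infinite-type surface be classified up to conjugacy? If so, how complicated must the invariants be?
\end{qu}

The closest earlier work we know is by Hern\'andez Hern\'andez, Hru\v{s}\'ak, Morales, Randecker, Sedano and Valdez \cite{HHMRSV} and by Lanier--Vlamis \cite{LV}. They show that conjugacy classes in $\Map(S)$ are meager, and determine when there is a dense one. For the special surfaces with a dense class, a standard category argument then rules out classification by real numbers. It gives nothing for other surfaces, and says nothing about richer invariants.

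\subsection{The complexity of conjugacy}
Borel reducibility makes Question \ref{qu:main} precise; the definitions are recalled in Section \ref{sec:borel}. An equivalence relation is \emph{Borel complete} if it is exactly as complicated as isomorphism of arbitrary countable graphs. Our first result answers the question for every surface.

\begin{main}\label{thm:complete}
Let $S$ be any infinite-type surface. Then conjugacy in $\Map(S)$ is Borel complete. The same is true in $\Map^\pm(S)$ and, if $S$ has infinite genus, in $\PMap(S)$.
\end{main}

A Borel complete relation is not Borel, so we obtain:

\begin{cor}
The set of conjugate pairs in $\Map(S)\times\Map(S)$ is analytic but not Borel. Hence there is no Borel assignment of complete conjugacy invariants for which equivalence of invariants is a Borel relation. In particular, neither real numbers nor countable sets of real numbers suffice.
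\end{cor}

\begin{rmk}
Conjugacy is known to be Borel complete for homeomorphisms of the interval \cite{Hj} and of the Cantor set \cite{CG}, and for order automorphisms of $\QQ$ \cite{For}. Le Roux \cite{LR} showed that Brouwer homeomorphisms cannot be classified by real numbers. These results concern individual homeomorphisms, whereas we need invariants that survive isotopy. The action on the space of ends cannot supply them in general, since $S$ may have only one end. For related results on the classification of spaces, see \cite{HZ}.
\end{rmk}

\subsection{Filling mapping classes}
The classes used to prove Theorem \ref{thm:complete} are reducible, so one may still hope to classify the irreducible ones. We use the following strong form of irreducibility.

\begin{defn}
A class $f\in\Map(S)$ is \emph{filling} if for any curves $c,d$ there is an $n$ such that $d$ is isotopic into the subsurface filled by the curves $f^k(c)$, $|k|\le n$.
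\end{defn}

On a finite-type surface, pseudo-Anosov classes are filling and reducible classes are not. Let $E_\infty$ be the relation of being left translates, on subsets of the free group $\mathbb F_2$. This is a universal countable Borel equivalence relation \cite{DJK}. It is strictly simpler than a Borel complete relation, but still cannot be classified by real numbers. The \emph{flute} is the plane minus an infinite closed discrete set.

\begin{main}\label{thm:filling}
Let $S$ be an infinite-type surface.
\begin{enumerate}
\item The filling classes form a $G_\delta$ subset of $\Map(S)$, and conjugacy on this set is Borel reducible to $E_\infty$.
\item If $S$ is the flute, there is a continuous family of filling classes $f_x$, indexed by the subsets $x\subset\mathbb F_2$, such that $f_x$ and $f_y$ are conjugate if and only if $y$ is a left translate of $x$.
\end{enumerate}
Thus conjugacy of filling classes on the flute is Borel bireducible with $E_\infty$.
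\end{main}

\begin{rmk}
We prove the lower bound in Theorem \ref{thm:filling} only for the flute, and we do not determine the complexity of conjugacy in $\PMap(S)$ when the genus is finite. Neither theorem excludes structural results in the style of \cite{BFT}. They limit what such results can say about conjugacy.
\end{rmk}

\subsection{Lifting and forgetting}
Our method comes from Aramayona--Leininger--McLeay \cite{ALM}, who build on \cite{ALS}. To show that some big mapping class groups are not co-Hopfian, they lift mapping classes to a cover, fill in most of the lifted punctures, and identify the resulting surface with the original one.

We fix a single mapping class and vary the set of punctures that are filled in. All the resulting surfaces are homeomorphic, so we get a large family of elements of one group. The work is to read the forgotten set off the conjugacy class. Starting from a point-push along a simple loop leads to Theorem \ref{thm:complete}. Starting from a pseudo-Anosov on a sphere with $13$ punctures leads to Theorem \ref{thm:filling}.

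Several other ingredients are borrowed. Shifts along strips appear in \cite{PV,AHLPS}, and the division of surfaces into three cases in Lemma \ref{lem:absorb} is used by Allcock \cite{All}. Coning off a circle action that preserves a Cantor set is as in Calegari--Chen \cite{CC}. The maps of Section \ref{sec:pA} are infinite versions of those of Thurston and Penner \cite{Thu,Pen}; compare \cite{Hoo,MV}.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{sec:prelim} collects background, and Section \ref{sec:patch} sets up the forgetting procedure. Theorem \ref{thm:complete} is proved in Section \ref{sec:push}. The two parts of Theorem \ref{thm:filling} are proved in Sections \ref{sec:upper} and \ref{sec:pA}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Surfaces}
A surface is determined up to homeomorphism by its genus, its space of ends, and the closed subspace of non-planar ends \cite{Ric}. A \emph{puncture} is an isolated planar end.

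\subsection{Curves and multitwists}
A simple closed curve is \emph{essential} if it bounds neither a disk nor a once-punctured disk. A \emph{curve} is an essential simple closed curve, usually considered up to isotopy. Curves $c,d$ \emph{cross} if their geometric intersection number $i(c,d)$ is positive, and are \emph{disjoint} otherwise.

For a finite set $\vF$ of curves, $\Fill(\vF)$ denotes the finite-type subsurface that they fill, which may be disconnected. We write $d\subset\Fill(\vF)$ if $d$ is isotopic into it. We use four standard facts.
\begin{itemize}
\item[(F1)] We have $d\subset \Fill(\vF)$ if and only if every curve that crosses $d$ crosses a member of $\vF$.
\item[(F2)] For each $K$, only finitely many curves $d\subset\Fill(\vF)$ satisfy $i(d,c)\le K$ for all $c\in\vF$.
\item[(F3)] Given finitely many distinct curves in pairwise minimal position, any further curve can be put in minimal position with all of them at once \cite[Lemma 3.3]{FM}.
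\item[(F4)] Let $A$ be a locally finite family of disjoint curves, and let $T_A$ be the product of the positive Dehn twists about them. For all curves $c,d$,
\[
\Big|\, i(T_A^{\pm1}(c),d)-\sum_{a\in A} i(a,c)\,i(a,d)\Big|\le i(c,d).
\]
This is \cite[Proposition 3.4]{FM}, as only finitely many $a$ meet $c$.
\end{itemize}

We will detect crossings in the universal cover.

\begin{lem}\label{lem:odd}
Let $c$ be a curve on an infinite-type surface, and let $d$ be a simple closed curve transverse to $c$. If lifts $\tilde c$ and $\tilde d$ to the universal cover meet in an odd number of points, then $d$ is essential and crosses $c$.
\end{lem}

\begin{proof}
Choose a complete hyperbolic metric in which the punctures are cusps. If $d$ were inessential, then $\tilde d$ would be a loop, or both its ends would converge to one parabolic fixed point. Such a point is not an endpoint of $\tilde c$, so the number of intersections would be even. Thus $d$ is essential.

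If the two lifts shared an endpoint, they would be invariant under a common non-trivial deck transformation, and their intersection would be infinite. So the four endpoints are distinct. By parity the two pairs are linked, and hence the geodesic representatives of $c$ and $d$ cross.
\end{proof}

\subsection{Mapping class group}
If $S$ has infinite type, its action on curves identifies $\Map^\pm(S)$ with the automorphism group of the curve graph \cite{BDR,HMV}, with the topology of pointwise convergence; see \cite{AV}. Hence $\Map^\pm(S)$, $\Map(S)$ and $\PMap(S)$ are closed subgroups of the symmetric group of the countable set of curves.

\subsection{Borel reducibility}\label{sec:borel}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces. We say that $E$ is \emph{Borel reducible} to $E'$ if there is a Borel map $\rho$ with $x\,E\,y\iff\rho(x)\,E'\,\rho(y)$. They are \emph{bireducible} if each reduces to the other. A relation is \emph{Borel complete} if it is bireducible with isomorphism of graphs on $\NN$. It is \emph{essentially countable} if it reduces to a Borel equivalence relation with countable classes. We need the following results.
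\begin{itemize}
\item[(B1)] The orbit relation of any Borel action of a closed subgroup of the symmetric group of $\NN$ reduces to isomorphism of graphs \cite{BK,Gao}.
\item[(B2)] Isomorphism of linear orders on $\NN$ is Borel complete, and is not a Borel relation \cite{FS}.
\item[(B3)] Every essentially countable relation reduces to $E_\infty$ \cite{DJK}.
\item[(B4)] If an equivalence relation on a Polish space has closed classes, and saturations of open sets are Borel, then some Borel map selects one point from each class \cite[Theorem 12.16]{Kec}.
\end{itemize}

\section{Patches and forgetting}\label{sec:patch}

Let $H$ be the plane or the closed half-plane. Let $Z$ be an infinite, locally finite family of disjoint closed disks in the interior of $H$, each with an orientation-preserving parametrization. We call these disks \emph{sites}. A homeomorphism of $H$ is \emph{admissible} if it preserves orientation, is the identity on $\partial H$, and permutes the sites respecting their parametrizations.

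A \emph{patch} is one of three surfaces with one boundary circle: a once-punctured disk, a one-holed torus, or a disk minus a Cantor set in its interior. Fix a patch $P$. For $x\subset Z$, let $H(x)$ be obtained from $H$ by replacing each site in $x$ with a copy of $P$. If $P$ is the punctured disk, passing from $H(Z)$ to $H(x)$ is the usual operation of forgetting punctures. An admissible map $F$ induces a homeomorphism $F_x\colon H(x)\to H(F(x))$.

We first identify the surfaces $H(x)$ with one another, continuously in $x$. We regard $x$ as a point of $2^Z$.

\begin{lem}\label{lem:straight}
Let $Z_0\subset Z$ be infinite. For $Z_0\subset x\subset Z$ there are orientation-preserving homeomorphisms $h_x\colon H(x)\to H(Z)$, equal to the identity on $\partial H$, with the following property. If $F$ is admissible and fixes every site outside $Z_0$, then the restriction of $h_xF_xh_x^{-1}$ to any given compact set depends on only finitely many coordinates of $x$.
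\end{lem}

\begin{proof}
After a homeomorphism, $H$ is $\RR^2$ or $[0,\infty)\times\RR$, and the sites are the round disks of radius $1/4$ centered at $(n,0)$, $n\ge1$. List $x$ as $n_1<n_2<\cdots$. Let $\eta_x\colon\RR\to\RR$ fix $(-\infty,1/2]$, translate $[n_j-\frac14,n_j+\frac14]$ onto $[j-\frac14,j+\frac14]$, and be affine on the remaining intervals. The map $(s,t)\mapsto(\eta_x(s),t)$ carries the sites in $x$ onto all the sites, and so induces $h_x$.

Since $x\supset Z_0$, the number $n_j$ is at most the $j$-th element of $Z_0$. Hence on any bounded interval the maps $\eta_x^{\pm1}$ are bounded independently of $x$, and are determined by finitely many coordinates of $x$. The property follows.
\end{proof}

Next we show that every infinite-type surface contains such a half-plane.

\begin{lem}\label{lem:absorb}
Let $S$ have infinite type and let $H$ be the half-plane. There are a patch $P$, and a surface $S'$ whose boundary is a single line, such that:
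\begin{enumerate}
\item gluing $S'$ to $H(Z)$ along their boundaries gives a surface homeomorphic to $S$;
\item if an arc with endpoints on $\partial S'$ separates $S'$, then the side containing the two unbounded parts of $\partial S'$ is not simply connected.
\end{enumerate}
If $S$ has infinite genus, $P$ can be taken to be the one-holed torus.
\end{lem}

\begin{proof}
We choose $P$ and an end $e$. If the genus is infinite, let $e$ be non-planar and let $P$ be the torus. If the genus is finite and there are infinitely many punctures, let $e$ be a limit of punctures and let $P$ be the punctured disk. Otherwise the ends that are not punctures form a clopen Cantor set of planar ends. In this case let $e$ be one of them and let $P$ be the disk minus a Cantor set.

Take a properly embedded ray converging to $e$. A regular neighborhood of it is a half-plane; remove its interior to obtain $S'$. Gluing in $H(Z)$ amounts to adding to $S$ a sequence of patches converging to $e$. In each of the three cases this changes neither the genus nor the homeomorphism type of the pair (ends, non-planar ends). This proves (1).

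If the side in (2) were simply connected, it would be a half-plane. Its union with the removed half-plane would be a once-punctured disk around $e$. But $e$ is not a puncture.
\end{proof}

\section{Lifting a point-push}\label{sec:push}

In this section we prove Theorem \ref{thm:complete}. Fix $S$, and take $P$ and $S'$ from Lemma \ref{lem:absorb}.

\subsection{The construction}
Cut a closed surface of genus two along an annulus into one-holed tori $X_1$ and $X_2$. Mark a point in the annulus and a point in $X_2$, and push the first point once around the annulus. In the universal cover, this lifts to a map that shifts a row of marked points along each strip covering the annulus. Fix a lift $D$ of $X_1$. Keep the marked points in the strips adjacent to $D$ and in the lifts of $X_2$ directly behind those strips, and forget the rest. The shifts along all other strips become isotopic to the identity. We now describe the resulting picture directly.

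Let $D$ be a closed disk minus a Cantor set contained in its boundary circle. The boundary lines of $D$ have a dense cyclic order. We may therefore index them, respecting this order, as $\ell_q$ with $q\in\hQ=\QQ\cup\{\infty\}$. Parametrize each $\ell_q$ by $\RR$, by composing its oriented affine parametrization by $(0,1)$ with one fixed increasing homeomorphism $\RR\to(0,1)$.

To each $\ell_q$ glue a \emph{strip} $\Sigma_q=\RR\times[0,1]$ along $\RR\times\{0\}$. Its sites are the disks of radius $1/4$ centered at $(n,1/2)$, $n\in\ZZ$. For $q\neq\infty$, glue to the other side of $\Sigma_q$ a copy $Y_q$ of one fixed half-plane with infinitely many sites. The union $H$ of all these pieces is simply connected, and its boundary is one line, the free side of $\Sigma_\infty$. So $H$ is a half-plane. Let $Z$ be the set of all its sites, and let $Z_0$ be the set of sites in the strips. Finally, glue $Y_\infty=S'$ to $\partial H$.

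Choose a continuous function $\chi\colon[0,1]\to[0,1]$ that vanishes at $0$ and $1$ and equals $1$ on $[1/5,4/5]$. Let $F$ be the admissible map given on every strip by
\[
F(s,t)=(s+\chi(t),t),
\]
and by the identity elsewhere.

For $x\subset\QQ$, let $S_x$ be the surface obtained by placing patches at the sites in $Z_0$ and at the sites in $Y_q$ for $q\in x$. Let $F_x$ be the induced homeomorphism of $S_x$. Lemmas \ref{lem:straight} and \ref{lem:absorb} identify $S_x$ with $S$, so $F_x$ defines a class $f_x\in\Map(S)$. The map $x\mapsto f_x$ is continuous, because every curve lies in a compact set.

\begin{prop}\label{prop:orders}
Let $x,y\subset \QQ$.
\begin{enumerate}
\item If an order automorphism of $\QQ$ takes $x$ to $y$, then $f_x$ and $f_y$ are conjugate by a homeomorphism that is the identity on $S'$.
\item If $f_x$ and $f_y$ are conjugate in $\Map^\pm(S)$, then some bijection of $\hQ$ takes $x\cup\{\infty\}$ to $y\cup\{\infty\}$ and preserves or reverses the cyclic order.
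\end{enumerate}
\end{prop}

\begin{proof}[Proof of part (1)]
Let $\sigma$ be the automorphism, and put $\sigma(\infty)=\infty$. Map each $\ell_q$ affinely to $\ell_{\sigma(q)}$. This is a bijection of a dense subset of the circle that preserves the cyclic order, so it extends to a homeomorphism of the circle. Extend it radially over $D$. Then extend it by the identifications $\Sigma_q\to\Sigma_{\sigma(q)}$ and $Y_q\to Y_{\sigma(q)}$. The result is admissible, commutes with $F$, and induces a homeomorphism $S_x\to S_y$.
\end{proof}

\subsection{Taut curves}
Fix $x$. Call the boundary lines of the strips \emph{walls}, and call the subsurfaces $D$, $\Sigma_q$, $Y_q$ of $S_x$ \emph{blocks}. The walls form a locally finite family of disjoint separating lines. A representative of a curve is \emph{taut} if it is transverse to the walls and forms no bigon with them. Removing innermost bigons shows that taut representatives exist.

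As in the proof of the bigon criterion \cite[Section 1.2]{FM}, a lift of a taut curve meets each lift of a wall at most once. Its intersection with each lift of a block is therefore connected. Note that an arc of a taut curve in $D$ joins two different walls. Also, a taut curve does not meet $Y_q$ unless $q\in x\cup\{\infty\}$, since otherwise $Y_q$ is a half-plane.

\begin{lem}\label{lem:taut}
Let $c$ and $c'$ be taut curves.
\begin{enumerate}
\item Suppose $c$ has an arc in $D$ from $\ell_q$ to $\ell_r$, and $c'$ has one from $\ell_{q'}$ to $\ell_{r'}$. If the four indices are distinct and $\{q,r\}$ links $\{q',r'\}$, then $c$ crosses $c'$.
\item If $c$ meets a block $W\ne D$ and is not contained in $W$, then $c$ crosses a curve contained in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume the curves are transverse. The two arcs meet in an odd number of points. Lift them to one lift of $D$. The corresponding lifts of $c$ and $c'$ leave it through four different walls and never return, so they have no other intersections. Apply Lemma \ref{lem:odd}.

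(2) Let $\gamma$ be an arc of $c\cap W$. By Lemma \ref{lem:odd}, it is enough to find a simple closed curve $d$ in the interior of $W$ with a lift that meets a lift of $\gamma$ exactly once. If $\gamma$ does not separate $W$, take any $d$ that meets $\gamma$ once, transversely.

Suppose $\gamma$ separates $W$. We claim that neither side is simply connected. If $\gamma$ joins the two walls of a strip, each side contains infinitely many patches. Otherwise both endpoints lie on one wall. The side bounded by $\gamma$ and a compact piece of that wall is not a disk, since $c$ is taut. The other side contains infinitely many patches, unless $W=S'$, in which case Lemma \ref{lem:absorb}(2) applies.

Now take a homotopically non-trivial simple closed curve on each side. Let $d$ be their band sum along an arc that crosses $\gamma$ once. Then $d$ meets $\gamma$ and forms no bigon with it, so suitable lifts meet exactly once.
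\end{proof}

For $q\ne r$, let $c_{qr}$ denote a band sum of the boundary of a patch in $\Sigma_q$ and the boundary of a patch in $\Sigma_r$, along an arc that crosses $D$ once and enters no other block. This curve is taut.

\subsection{Recovering the order}
Say that a curve $d$ \emph{wanders} if, for every curve $c$, we have $i(F_x^n(d),c)=0$ for all large $n$.

\begin{lem}\label{lem:wander}
A taut curve wanders if and only if it is contained in a strip.
\end{lem}

\begin{proof}
A curve in a strip can be isotoped into the band $1/5\le t\le4/5$. There $F_x$ is a translation, so the iterates leave every compact set.

Let $d$ be taut and not contained in a strip. If $d$ lies in some $Y_q$, it is fixed by $F_x$, so it does not wander. If $d$ has an arc in some $Y_q$, then by Lemma \ref{lem:taut}(2) it crosses a curve fixed by $F_x$, and again it does not wander.

In the remaining case $d$ has an arc in $D$, say from $\ell_q$ to $\ell_r$. Every $F_x^n(d)$ is taut and contains the same arc. By density there is a pair $\{q',r'\}$ that links $\{q,r\}$. By Lemma \ref{lem:taut}(1), every $F_x^n(d)$ crosses $c_{q'r'}$.
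\end{proof}

\begin{proof}[Proof of part (2) of Proposition \ref{prop:orders}]
We describe the set $\hQ$, its linking relation and its subset $x\cup\{\infty\}$ using only the notions of crossing and wandering.

\emph{The set $\hQ$.} Any two curves in the same strip are non-peripheral in a connected finite-type subsurface of that strip. So some curve in the strip crosses both. Curves in different strips are disjoint. By Lemma \ref{lem:wander}, it follows that ``being crossed by a common wandering curve'' is an equivalence relation on wandering curves, whose classes correspond to the strips.

For any curve $c$, let $V(c)\subset\hQ$ be the set of classes that contain a curve crossing $c$. By the previous paragraph and Lemma \ref{lem:taut}(2), $V(c)$ is the set of $q$ for which a taut representative of $c$ meets $\Sigma_q$.

\emph{Linking.} Let $q,r,q',r'$ be distinct. We claim that $\{q,r\}$ and $\{q',r'\}$ are unlinked if and only if there are disjoint curves $c,c'$ with $V(c)=\{q,r\}$ and $V(c')=\{q',r'\}$. If the pairs are unlinked, then $c_{qr}$ and $c_{q'r'}$ can be chosen disjoint. Conversely, a taut curve with $V(c)=\{q,r\}$ has an arc in $D$ from $\ell_q$ to $\ell_r$, and similarly for $c'$. If the pairs are linked, then $c$ crosses $c'$ by Lemma \ref{lem:taut}(1).

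\emph{The subset.} We claim that $q\in x\cup\{\infty\}$ if and only if some non-wandering curve $c$ has $V(c)=\{q\}$. A taut curve with $V(c)=\{q\}$ has no arc in $D$, so it lies in $\Sigma_q\cup Y_q$. If $q\notin x\cup\{\infty\}$, it lies in $\Sigma_q$ and wanders. If $q\in x\cup\{\infty\}$, take the band sum of the boundary of a patch in $\Sigma_q$ with a homotopically non-trivial simple closed curve in $Y_q$, along an arc that crosses their common wall once. This curve is taut, has $V(c)=\{q\}$, and does not wander by Lemma \ref{lem:wander}.

A conjugacy from $f_x$ to $f_y$ preserves crossing and wandering. It therefore induces a bijection of $\hQ$ that preserves linking and takes $x\cup\{\infty\}$ to $y\cup\{\infty\}$. A bijection that preserves linking either preserves or reverses the cyclic order.
\end{proof}

\subsection{Coding linear orders}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
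By (B1), conjugacy in each of the three groups reduces to isomorphism of graphs. By (B2), it remains to reduce isomorphism of linear orders to conjugacy.

Given a linear order $L$ on $\NN$, form the ordered sum
\[
O_L=I+\sum_{l\in L}\big(\QQ+\{l\}+\QQ\big),
\]
where $I$ is one more copy of $\QQ$. Mark the points of $I$ and the points $l$. The order $O_L$ is countable, dense and without endpoints, and its underlying set does not depend on $L$. The back-and-forth construction, always using the least available index in fixed enumerations, gives an isomorphism $O_L\to\QQ$ that is Borel in $L$. Let $x_L\subset\QQ$ be the image of the marked set. We show that the Borel map $L\mapsto f_{x_L}$ is a reduction.

If $L\cong L'$, then an order automorphism of $\QQ$ takes $x_L$ to $x_{L'}$. By Proposition \ref{prop:orders}(1), the two classes are conjugate in $\Map(S)$.

Conversely, suppose they are conjugate in $\Map^\pm(S)$, and let $\sigma$ be the bijection given by Proposition \ref{prop:orders}(2). It is a homeomorphism of $\hQ$ for the order topology. The non-isolated points of $x_L\cup\{\infty\}$ are the points of $I\cup\{\infty\}$. Among these, only $\infty$ is a limit of unmarked points. So $\sigma$ fixes $\infty$, and matches the proper initial segments $I$ of the two orders. Hence $\sigma$ is increasing on $\QQ$. Its restriction to the isolated marked points is an isomorphism $L\to L'$.

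This proves the theorem for $\Map(S)$ and $\Map^\pm(S)$. If $S$ has infinite genus, take $P$ to be the one-holed torus. Then $H(Z)$ has a single end, so a homeomorphism that is the identity on $S'$ fixes every end of $S$. Thus the classes $f_x$ and the conjugating maps all lie in $\PMap(S)$.
\end{proof}

\section{Filling classes are essentially countable}\label{sec:upper}

The idea in this section is that a conjugacy between filling classes is almost determined by the image of one curve.

\begin{proof}[Proof of part (1) of Theorem \ref{thm:filling}]
Let $X$ be the set of filling classes. For a curve $c$, write $\vF_m(f,c)=\{f^k(c):|k|\le m\}$. This finite set is locally constant in $f$, so the condition $d\subset\Fill(\vF_m(f,c))$ is open. Hence $X$ is a conjugation-invariant $G_\delta$ set, and in particular a Polish space.

Fix a curve $c$, and let $U<\Map(S)$ be its stabilizer, an open subgroup of countable index. We claim that $U$-conjugacy classes are closed in $X$. Suppose $f,f'\in X$ and $g_nfg_n^{-1}\to f'$ with $g_n\in U$. For each $k$ and all large $n$,
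\[
g_n(f^k(c))=(g_nfg_n^{-1})^k(c)=(f')^k(c).
\]
Given a curve $d$, choose $m$ so that $d$ lies in both $\Fill(\vF_m(f,c))$ and $\Fill(\vF_m(f',c))$. For large $n$, the curve $g_n(d)$ lies in $\Fill(\vF_m(f',c))$ and satisfies
\[
i\big(g_n(d),(f')^k(c)\big)=i\big(d,f^k(c)\big)\qquad (|k|\le m).
\]
By (F2), the sequence $g_n(d)$ takes finitely many values. The same argument applies to $g_n^{-1}(d)$. So a diagonal subsequence of $g_n$ converges pointwise, together with its inverses, to a permutation $g$ of the curves. Since $U$ is closed in the symmetric group, $g\in U$, and $gfg^{-1}=f'$. This proves the claim.

Saturations of open sets under $U$ are open. By (B4), there is a Borel map $s\colon X\to X$ that selects one point from each $U$-conjugacy class. Write $\Map(S)=\bigcup_j Uu_j$ as a countable union of cosets. Then $f,f'\in X$ are conjugate if and only if
\[
s(u_jfu_j^{-1})=s(f')\quad\text{for some } j.
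\]
So conjugacy on $X$ is Borel, and each class meets the Borel set $\{f:s(f)=f\}$ in a countable set. The map $s$ reduces conjugacy on $X$ to conjugacy on this set. Now apply (B3).
\end{proof}

\section{Lifting a pseudo-Anosov}\label{sec:pA}

Here we prove part (2) of Theorem \ref{thm:filling}.

\subsection{The construction}
Let $\Theta$ be a graph in the sphere made of two trivalent vertices joined by three paths, of lengths $1$, $3$ and $5$. Color its vertices black and white so that neighbors have different colors. The trivalent vertices receive different colors; let $v_0$ be the black one. Remove a point from each of the three faces to obtain a surface $\Sigma$, with $\pi_1(\Sigma)\cong\mathbb F_2$.

For each vertex $v$, let $\Delta_v$ be a disk neighborhood of the union of the half-edges at $v$. Choose these so that disks of non-adjacent vertices are disjoint, and disks of adjacent vertices meet in a single bigon around the midpoint of their edge. Mark the nine midpoints and the vertex $v_0$. Let $\varphi$ be the product of the negative twists about the white circles $\partial\Delta_v$, followed by the positive twists about the black ones. By \cite{Thu,Pen}, $\varphi$ is a pseudo-Anosov on the sphere with $13$ punctures.

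Let $H$ be the universal cover of $\Sigma$, a plane. The graph $\Theta$ lifts to a tree $\wt\Theta$, and we keep the notation $\Delta_v$ for the lifted disks. Let $A$ and $B$ be the families of lifted black and white circles. We identify these circles with the vertices of $\wt\Theta$. Then $\varphi$ lifts to
\[
F=T_AT_B^{-1},
\]
which commutes with the deck group $\mathbb F_2$.

As sites take small disks around the lifts of the marked points, chosen equivariantly and away from the supports of the twists. Let $Z_0$ consist of the sites at midpoints, and let $P$ be the punctured disk. Fixing one lift of $v_0$ identifies the set of all its lifts with $\mathbb F_2$.

For $x\subset \mathbb F_2$, let $S_x$ be the plane punctured at all midpoints and at the lifts of $v_0$ that belong to $x$. Lemma \ref{lem:straight} identifies $S_x$ with the flute. The map $F$ then gives a class $f_x$ that depends continuously on $x$.

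\begin{lem}\label{lem:config}
In $S_x$, the circles in $A\cup B$ are distinct curves. Adjacent ones have intersection number $2$, and all other pairs are disjoint. For every curve $d$ there is a finite set $V_0\subset A\cup B$ such that every curve crossing $d$ crosses a member of $V_0$.
\end{lem}

\begin{proof}
Each $\Delta_v$ contains at least two punctures, and different disks contain different sets of punctures. If $v$ and $w$ are adjacent, each of the four regions cut out by their two circles contains a puncture. So the circles are in minimal position. This proves the first two assertions.

The union of the disks is a regular neighborhood of $\wt\Theta$ that contains all the punctures. Hence $d$ is isotopic into $W=\bigcup_{v\in\tau}\Delta_v$ for some finite subtree $\tau$. Let $V_0$ consist of the vertices of $\tau$ and their neighbors. These circles contain $\partial W$, and cut $W$ into disks with at most one puncture each. By (F3), a curve that crosses none of them can be isotoped off their union. Being essential, it then lies outside $W$, and so it does not cross $d$.
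\end{proof}

\subsection{The lifts are filling}

\begin{prop}\label{prop:fill}
Every $f_x$ is filling.
\end{prop}

\begin{proof}
For a curve $c$, write $c_j=F^j(c)$. Define finitely supported vectors
\[
\alpha(c)=(i(a,c))_{a\in A},\qquad \beta(c)=(i(b,c))_{b\in B},
\]
and let $N$ be the matrix $(i(a,b))_{a\in A,\,b\in B}$. Inequalities between vectors are meant coordinatewise.

\emph{Step 1: convexity.} The curve
\begin{equation}\label{eq:half}
T_B^{-1}(c_j)=T_A^{-1}(c_{j+1})
\end{equation}
has vectors $\alpha(c_{j+1})$ and $\beta(c_j)$. Applying (F4) with $d\in A\cup B$ gives
\begin{equation}\label{eq:tri}
N\beta(c_j)\le\alpha(c_j)+\alpha(c_{j+1}),\qquad
N^t\alpha(c_j)\le\beta(c_{j-1})+\beta(c_j).
\end{equation}
Combining these,
\begin{equation}\label{eq:convex}
NN^t\alpha(c_j)\le\alpha(c_{j-1})+2\alpha(c_j)+\alpha(c_{j+1}).
\end{equation}
Every vertex has at least two neighbors, so the diagonal entries of $NN^t$ are at least $8$. Thus, for each $a\in A$, the sequence $u_a(j)=i(a,c_j)$ satisfies
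\[
u_a(j-1)+u_a(j+1)\ge 6u_a(j).
\]
In particular it is convex. This holds for every curve $c$.

\emph{Step 2: $u_a(j)\to\infty$ as $j\to\pm\infty$, for every $a\in A$.} We treat $j\to+\infty$; the other case is symmetric. If $u_a$ does not tend to infinity, then by convexity it is non-increasing on $\ZZ$. It is then eventually constant, and the last inequality forces the constant to be zero.

If $a'$ is at distance two from $a$, the corresponding entry of $NN^t$ is positive. By \eqref{eq:convex}, $u_{a'}$ is then eventually zero too. Since $\wt\Theta$ is connected, all the sequences $u_{a'}$ are eventually zero, and hence non-increasing. Only finitely many are non-zero at $j=0$, so $\alpha(c_j)=0$ for all large $j$. By \eqref{eq:tri}, also $\beta(c_j)=0$ for large $j$. Such a curve $c_j$ crosses no curve at all, by Lemma \ref{lem:config}. This is absurd.

\emph{Step 3: a conserved quantity.} Let $m\ge1$, and let $e$ be a curve disjoint from $c_j$ for all $|j|\le 2m$. Then $i(c_j,e_k)=0$ whenever $|j-k|\le 2m$. For such pairs the inequality in (F4) becomes an equality.

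Suppose $|j-k|\le 2m-1$. Computing the intersection number of $e_k$ with the curve \eqref{eq:half} in two ways gives
\[
\langle\beta(c_j),\beta(e_k)\rangle=\langle\alpha(c_{j+1}),\alpha(e_k)\rangle .
\]
Exchanging the roles of $c$ and $e$ shows that the left side also equals $\langle\alpha(c_j),\alpha(e_{k+1})\rangle$. Taking $k=-j-1$ for $-m\le j<m$, we conclude that
\begin{equation}\label{eq:conserved}
\langle\alpha(c_j),\alpha(e_{-j})\rangle=\langle\alpha(c),\alpha(e)\rangle\qquad\text{for } |j|\le m.
\end{equation}

\emph{Step 4: conclusion.} Fix curves $c$ and $d$, and take $V_0$ for $d$ from Lemma \ref{lem:config}. Choose a finite non-empty set $A_0\subset A$ that contains the support of $\alpha(c)$, the set $V_0\cap A$, and a neighbor of each member of $V_0\cap B$. Put $K=\sum_a i(a,c)$. By Step 2 there is an $m\ge1$ with $u_a(\pm m)\ge K+1$ for all $a\in A_0$.

Let $e$ be disjoint from $c_j$ for all $|j|\le 2m$. Let $M$ be the maximum of $i(a,e)$ over $a\in A_0$, and let $a$ attain it. By the convexity of Step 1, applied to $e$, we have $i(a,e_{-j})\ge M$ for $j=m$ or for $j=-m$. For this $j$, equation \eqref{eq:conserved} gives
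\[
(K+1)M\le\langle\alpha(c_j),\alpha(e_{-j})\rangle=\langle\alpha(c),\alpha(e)\rangle\le KM.
\]
So $M=0$, that is, $\alpha(e)$ vanishes on $A_0$.

Now let $e$ be disjoint from $c_j$ for all $|j|\le 2m+1$. The previous paragraph applies to both $e$ and $e_1$. By the first inequality in \eqref{eq:tri}, $e$ is also disjoint from every neighbor of $A_0$. Thus $e$ crosses no member of $V_0$, and so does not cross $d$. By (F1),
\[
d\subset\Fill(\{c_j:|j|\le 2m+1\}).\qedhere
\]
\end{proof}

\subsection{Recovering the forgotten set}

\begin{prop}\label{prop:link}
The classes $f_x$ and $f_y$ are conjugate if and only if $y=\gamma x$ for some $\gamma\in\mathbb F_2$.
\end{prop}

\begin{proof}
If $y=\gamma x$, the deck transformation $\gamma$ is a homeomorphism $S_x\to S_y$ that commutes with $F$.

For the converse we use linking numbers. Let $G_t$ be an isotopy of the plane that starts at the identity, and let $p\ne p'$ be fixed points of $G_1$. Define $\lk(p,p')$ to be the winding number of the loop $t\mapsto G_t(p)-G_t(p')$ around the origin.

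Two isotopies ending at the same map differ by a loop of homeomorphisms. The winding number of that loop is a continuous integer-valued function on the connected space of pairs of distinct points. So changing the isotopy adds the same constant to all the numbers $\lk(p,p')$. The numbers do not change if we continue with an isotopy that fixes $p$ and $p'$. They are also preserved under conjugation by an orientation-preserving homeomorphism, since such a map acts trivially on the first homology of the space of pairs.

For $F$, use the isotopy that turns every white disk through one full turn, and then every black disk through one full turn in the opposite direction. With a suitable sign convention, distinct punctures $p,p'$ satisfy
\[
\lk(p,p')=\begin{cases}
\phantom{-}1&\text{if they lie in a common black disk,}\\
-1&\text{if they lie in a common white disk,}\\
\phantom{-}0&\text{otherwise.}
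\end{cases}
\]
The first two cases cannot occur together, as a bigon contains only one puncture.

Suppose that $f_x$ and $f_y$ are conjugate. The conjugacy is given by an orientation-preserving homeomorphism $S_x\to S_y$. It extends to the plane, because it preserves the unique non-isolated end. The resulting bijection of punctures preserves $\lk$ up to an additive constant. Each puncture has non-zero linking number with only finitely many others, so the constant is zero.

The function $\lk$ determines the colored tree and the set $x$, as follows. The midpoints are the punctures that have linking number $-1$ with some other puncture, and they correspond to the edges of $\wt\Theta$. Two edges share a black vertex exactly when their linking number is $1$, and a white vertex exactly when it is $-1$. A black vertex belongs to $x$ exactly when its edges link a puncture that is not a midpoint. We therefore obtain a color-preserving automorphism $\sigma$ of $\wt\Theta$ with $\sigma(x)=y$.

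The black trivalent vertices are precisely the lifts of $v_0$. So there is a deck transformation $\gamma$ that agrees with $\sigma$ at one of them. At every trivalent vertex, the three paths to the neighboring trivalent vertices have different lengths. Hence an automorphism of $\wt\Theta$ that fixes one trivalent vertex is the identity. Thus $\sigma=\gamma$ and $y=\gamma x$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:filling}]
The map $x\mapsto f_x$ is continuous by Lemma \ref{lem:straight}. It takes values in the filling classes by Proposition \ref{prop:fill}, and it reduces $E_\infty$ to conjugacy by Proposition \ref{prop:link}. Together with part (1), this also gives the last sentence of the theorem.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AHLPS} C. Abbott, H. Hoganson, M. Loving, P. Patel, R. Skipper, \emph{A new construction of subgroups of big mapping class groups}, arXiv:2109.05976.

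\bibitem{All} D. Allcock, \emph{Most big mapping class groups fail the Tits alternative}, Algebr. Geom. Topol. 21 (2021).

\bibitem{ALM} J. Aramayona, C. J. Leininger, A. McLeay, \emph{Big mapping class groups and the co-Hopfian property}, arXiv:2101.07188.

\bibitem{ALS} J. Aramayona, C. J. Leininger, J. Souto, \emph{Injections of mapping class groups}, Geom. Topol. 13 (2009).

\bibitem{AV} J. Aramayona, N. G. Vlamis, \emph{Big mapping class groups: an overview}, in: In the Tradition of Thurston, Springer, 2020.

\bibitem{BC} A. Basmajian, Y. Chandran, \emph{A Bers type classification of big mapping classes}, arXiv:2410.05606.

\bibitem{BDR} J. Bavard, S. Dowdall, K. Rafi, \emph{Isomorphisms between big mapping class groups}, Int. Math. Res. Not. (2020).

\bibitem{BK} H. Becker, A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, Cambridge Univ. Press, 1996.

\bibitem{BFT} M. Bestvina, F. Fanoni, J. Tao, \emph{Towards Nielsen--Thurston classification for surfaces of infinite type: well-tempered homeomorphisms}, arXiv:2303.12413.

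\bibitem{CC} D. Calegari, L. Chen, \emph{Big mapping class groups and rigidity of the simple circle}, arXiv:1907.07903.

\bibitem{CG} R. Camerlo, S. Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{CCF} J. Cantwell, L. Conlon, S. Fenley, \emph{Endperiodic automorphisms of surfaces and foliations}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{DJK} R. Dougherty, S. Jackson, A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem{FM} B. Farb, D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton Univ. Press, 2012.

\bibitem{For} M. Foreman, \emph{A descriptive view of ergodic theory}, in: Descriptive Set Theory and Dynamical Systems, Cambridge Univ. Press, 2000.

\bibitem{FS} H. Friedman, L. Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989).

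\bibitem{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{Hem} G. Hemion, \emph{On the classification of homeomorphisms of $2$-manifolds and the classification of $3$-manifolds}, Acta Math. 142 (1979).

\bibitem{HHMRSV} J. Hern\'andez Hern\'andez, M. Hru\v{s}\'ak, I. Morales, A. Randecker, M. Sedano, F. Valdez, \emph{Conjugacy classes of big mapping class groups}, arXiv:2105.11282.

\bibitem{HMV} J. Hern\'andez Hern\'andez, I. Morales, F. Valdez, \emph{Isomorphisms between curve graphs of infinite-type surfaces are geometric}, Rocky Mountain J. Math. 48 (2018).

\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Amer. Math. Soc., 2000.

\bibitem{HZ} H. Hoganson, J. Zomback, \emph{The complexity of proper homotopy equivalence of graphs}, arXiv:2410.00901.

\bibitem{Hoo} W. P. Hooper, \emph{The invariant measures of some infinite interval exchange maps}, Geom. Topol. 19 (2015).

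\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LV} J. Lanier, N. G. Vlamis, \emph{Mapping class groups with the Rokhlin property}, Math. Z. 302 (2022).

\bibitem{LR} F. Le Roux, \emph{Il n'y a pas de classification bor\'elienne des hom\'eomorphismes de Brouwer}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{MV} I. Morales, F. Valdez, \emph{Loxodromic elements in big mapping class groups via the Hooper--Thurston--Veech construction}, Algebr. Geom. Topol. 22 (2022).

\bibitem{PV} P. Patel, N. G. Vlamis, \emph{Algebraic and topological properties of big mapping class groups}, Algebr. Geom. Topol. 18 (2018).

\bibitem{Pen} R. C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem{Ric} I. Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. 106 (1963).

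\bibitem{Thu} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}
\end{document}
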